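\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\Poly}{\mathbb P}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Pup}{\mathbb P_n^{\uparrow}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\;\big|\;}
\newcommand{\andd}{\quad\mbox{and}\quad}

\title{Exact orders of parametric polynomial approximation of $k$-monotone functions, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
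Let $\e_n(f):=\inf\|f\circ P-Q\|$, where $P$ and $Q$ are polynomials of degree at most $n$ and $P$ increases from $0$ to $1$ on $[0,1]$. This is the error of Sendov's parametric approximation.

We find its exact order on the class of $k$-monotone functions whose moduli of continuity do not exceed a given $\omega$. If $k=1$, the order is $\min_{1\le z\le n}\{z/n+\omega(z^{-z}/n)\}$. If $k\ge2$ and $\omega$ is regular, it is $n^{-k}+\omega(n^{-n})$. We also prove that, for every H\"older continuous function, parametric, rational and free knot spline approximation have the same exponent of convergence. Applications include analogs of Popov's theorems on rational approximation, and the exact order $n^{-2}$ for approximation of convex surfaces by polynomial surfaces.
\end{abstract}

\section{Introduction and main results}

Let $\Pn$ denote the space of algebraic polynomials of degree $\le n$, let $\norm{\cdot}{I}$ be the uniform norm on $I$, $\|\cdot\|:=\norm{\cdot}{[0,1]}$, and let
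\[
\Pup:=\left\{P\in\Pn \st P(0)=0,\ P(1)=1,\ P'\ge0 \mbox{ on } [0,1]\right\}.
\]
The errors of {\em parametric approximation} of a function $f\in\C[0,1]$ and of a class $X\subset\C[0,1]$ are
\[
\e_n(f):=\inf_{P\in\Pup,\ Q\in\Pn}\|f\circ P-Q\| \andd \E_n(X):=\sup_{f\in X}\e_n(f).
\]
In other words, the graph of $f$ is approximated by a polynomial curve $(P(t),Q(t))$, and the deviation is measured vertically. We write $R_n(f)$ for the error of best uniform approximation of $f$ by rational functions of degree $\le n$. (The letter $c$ stands for various positive constants which depend only on fixed parameters such as $k$ and $\omega$, unless we say otherwise, and $F\sim G$ means that $c^{-1}F\le G\le cF$.)

This method was introduced by Sendov \cite{sendov}. For functions like $|x-1/2|$ it converges faster than any power of $n$, as rational approximation does by Newman's theorem \cite{newman}. Functions made of finitely many smooth or analytic pieces were studied further by Szabados \cite{szabados} and by Popov and Iliev \cite{pi}.

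For rational functions, exact orders have long been known also on classes whose members may have singularities everywhere. The order is $n^{-k}$ if $f^{(k-1)}$ has bounded variation and $k\ge2$ (Popov \cite{popov77}), and it is $n^{-1}$ for bounded continuous convex functions (Popov and Petrushev \cite{pp77}). For functions of bounded variation in $\mathrm{Lip}\,\alpha$, $0<\alpha<1$, it is $n^{-1}\ln n$ (Bulanov, Petrushev and Pekarskii, see \cite[Chapter 5]{pp}). As far as we know, the corresponding problem for parametric approximation has remained open. The main obstacle is that one polynomial $P$ has to serve all singularities at once, so that approximants of different parts of $f$ cannot simply be added.

Denote by $\M^k$, $k\in\N$, the set of {\em $k$-monotone} functions in $\C[0,1]$, that is, those with nonnegative divided differences of order $k$. Thus $\M^1$ and $\M^2$ consist of the nondecreasing and the convex functions. By $\omega$ we always mean a continuous, nondecreasing and subadditive function on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Then
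\begin{equation}\label{om}
\omega(h)\min\{1,t/h\}\le 2\omega(t),\quad t,h>0 .
\end{equation}
Finally, $H^\omega$ is the class of all $f$ whose modulus of continuity satisfies $\omega(f,t)\le\omega(t)$, $0\le t\le1$.

The principal result of the paper is

\begin{theorem}\label{main}
For every $\omega$ and $n\in\N$,
\begin{equation}\label{main1}
\E_n(\M^1\cap H^\omega)\sim\min_{1\le z\le n}\left\{\frac zn+\omega\left(\frac{z^{-z}}{n}\right)\right\}.
\end{equation}
If $k\ge2$ and the limit $\lim_{t\to0^+}\omega(t^2)/\omega(t)$ exists, then
\begin{equation}\label{main2}
\E_n(\M^k\cap H^\omega)\sim n^{-k}+\omega(n^{-n}).
\end{equation}
\end{theorem}

\begin{corollary}\label{maincor}
Let $k\in\N$ and $n\ge3$. If $\omega(t)=t^\alpha$, $0<\alpha\le1$, then
\[
\E_n(\M^k\cap H^\omega)\sim
\begin{cases}
n^{-k}, & \mbox{if $k\ge2$ or $\alpha=1$,}\\
n^{-1}\ln n/\ln\ln n, & \mbox{if $k=1$ and $\alpha<1$.}
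\end{cases}
\]
If $\omega(t)$ is a multiple of $|\ln t|^{-\gamma}$, $\gamma>0$, for small $t$, then
\[
\E_n(\M^k\cap H^\omega)\sim
\begin{cases}
n^{-k}, & \mbox{if $k\ge2$ and $\gamma\ge k$,}\\
(n\ln n)^{-\gamma}, & \mbox{if $k\ge2$ and $\gamma<k$,}\\
(n\ln n)^{-\gamma/(1+\gamma)}, & \mbox{if $k=1$.}
\end{cases}
\]
\end{corollary}

\begin{remark}
Without the change of variable, the error on $\M^k\cap H^\omega$ is at least $c\,\omega(n^{-2})$, however large $k$ is (argue as in Lemma~\ref{lowend} with $P(t)=t$). Also, a restriction on the modulus of continuity cannot be avoided. By the same lemma, $\E_n$ does not tend to zero on the class of convex functions bounded by $1$, in contrast with \cite{pp77}.
\end{remark}

The upper estimate in \eqref{main1} holds for all functions in $H^\omega$ of variation at most $1$ (see Theorem~\ref{thbv}). Hence, on the class of such functions in $\mathrm{Lip}\,\alpha$, $\alpha<1$, parametric approximation is better than rational approximation by the factor $\ln\ln n$.

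For H\"older continuous functions, the exponents of convergence of the two methods are nevertheless the same. Let $S_n^k(f)$ be the error of best uniform approximation of $f$ by piecewise polynomials of degree $<k$ with at most $n$ pieces, where the knots are free and no continuity is required.

\begin{theorem}\label{compare}
Let $f\in\mathrm{Lip}\,\alpha$ for some $\alpha>0$, and let $0<s\le\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\e_n(f)=O(n^{-r})$ for every $r<s$.
\item $R_n(f)=O(n^{-r})$ for every $r<s$.
\item For every $r<s$, there is $k\in\N$ such that $S_n^k(f)=O(n^{-r})$.
\end{enumerate}
\end{theorem}

Section~\ref{secappl} contains three more applications: to classes defined by smoothness in $L_p$, to individual functions, and to convex surfaces in $\R^d$.

Plane convex curves are the subject of Popov's paper \cite{popov76}, which is the closest earlier work known to us. We have not been able to consult its text, and so we claim no priority in the special cases of convex Lipschitz functions and of $d=2$ in Theorem~\ref{thbody}.

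\section{Auxiliary results and the upper estimate for $k=1$}

We will use the inequalities of Markov and Chebyshev: if $p\in\Pn$ and $I\subset J$ are intervals, then
\begin{equation}\label{markov}
\norm{p'}{I}\le 2n^2|I|^{-1}\norm{p}{I}
\end{equation}
and
\begin{equation}\label{cheb}
\norm{p}{J}\le (4|J|/|I|)^n\norm{p}{I}.
\end{equation}
We also need Bernstein's inequality $\norm{T'}{\R}\le n\norm{T}{\R}$ for trigonometric polynomials of degree $\le n$, and Jackson's theorem, by which a continuous $g$ is within $c\,\omega(g,1/n)$ of a polynomial of degree $\le n$, algebraic or trigonometric. All these can be found in \cite{dl}. We pass between the two settings by the substitution $t=\sin^2(\theta/2)$, $0\le\theta\le\pi$.

The following lemma is a variant of the theorem on polynomials with prescribed critical values (see Davis \cite{davis}). Its role is to let the data choose the zeros of $P'$.

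\begin{lemma}\label{values}
Let $W\not\equiv0$ be a polynomial which is nonnegative on $[0,1]$, let $m\in\N$ be even, and let $0<y_1<\dots<y_r<1$. Then there are $0<t_1<\dots<t_r<1$ such that
\[
R(t):=\int_0^tWq^m\Big/\int_0^1Wq^m,\qquad q(t):=\prod_{l=1}^r(t-t_l),
\]
satisfies $R(t_l)=y_l$, $1\le l\le r$.
\end{lemma}

\begin{proof}
The map $(t_l)\mapsto(R(t_l))$ is continuous on the simplex $0\le t_1\le\dots\le t_r\le1$, and it takes the simplex and each of its faces into itself. Hence the linear homotopy to the identity keeps the boundary in the boundary, and the map has degree one at every interior point. So $(y_l)$ is attained, necessarily at an interior point.
\end{proof}

\begin{theorem}\label{thbv}
Let $f\in\C[0,1]$ have variation $V<\infty$, let $m\ge2$ be an integer, and let $z\in\N$ be even. Then, with an absolute constant $c$,
\[
\e_{4mz}(f)\le c\left(V/m+\omega(f,z^{-z}/m)\right).
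\]
\end{theorem}

\begin{proof}
Put $h:=z^{-z}/m$, $N:=4mz$ and $\eta:=V/m+\omega(f,h)$. Choose $m-1$ points which divide the variation of $f$ into equal parts. Let $0=x_0<\dots<x_{r+1}=1$ consist of the multiples of $1/m$, together with the multiples of $h$ nearest to each of the chosen points from the left and from the right. Then $1\le r\le3m$,
\[
h\le x_l-x_{l-1}\le1/m,
\]
and the oscillation of $f$ on each $[x_{l-1},x_l]$ is at most $\eta$.

Lemma~\ref{values} with $W\equiv1$ gives $P\in\Poly_N^\uparrow$ such that $P(t_l)=x_l$ and $P'$ has a zero of order $z$ at $t_l$, $1\le l\le r$. Let $F(\theta):=P(\sin^2(\theta/2))$, and define $\theta_l\in[0,\pi]$ by $F(\theta_l)=x_l$. The function $F'$ vanishes at $\theta_0,\dots,\theta_{r+1}$.

Let $D:=\norm{F'}{\R}$ be attained at $\theta^*\in[0,\pi]$. By Bernstein's inequality, $F'(\theta)\ge D(1-N|\theta-\theta^*|)$. Thus the interval $|\theta-\theta^*|<1/N$ lies in a single $[\theta_{l-1},\theta_l]$, and integration over it gives $D/N\le1/m$.

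Now fix $l$ and put $\delta:=\theta_l-\theta_{l-1}$. The function $F'$ has a zero of order $z$ at one of the ends of $[\theta_{l-1},\theta_l]$. By Taylor's formula and Bernstein's inequality,
\[
\frac{z^{-z}}m\le x_l-x_{l-1}\le\frac{DN^z\delta^{z+1}}{(z+1)!}\le\frac{(N\delta)^{z+1}}{m\,(z+1)!}.
\]
Since $z!\ge(z/e)^z$, we get $\delta\ge1/(eN)$. Therefore $\omega(f\circ F,1/(eN))\le2\eta$. By Jackson's theorem, the even function $f\circ F$ is within $c\eta$ of a cosine polynomial of degree $\le N$, that is, of $Q(\sin^2(\theta/2))$ for some $Q\in\Poly_N$.
\end{proof}

\section{Approximation on graded partitions}

Denote
\[
E_k(f,I):=\inf_{p\in\Poly_{k-1}}\norm{f-p}{I}.
\]
In this section we show that $\e_n(f)$ can be estimated by counting the intervals on which $E_k(f,\cdot)$ is large (Theorem~\ref{count}).

With $T_j$ denoting the Chebyshev polynomials, let
\[
\kappa_m(u):=\left(\frac{T_{2m+1}(u)}{(2m+1)u}\right)^2,\quad m\ge0 .
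\]
Then $\kappa_m\in\Poly_{4m}$, $\kappa_0\equiv1$, $\kappa_m(0)=1$ and
\begin{equation}\label{kappa}
0\le\kappa_m(u)\le\min\left\{1,((2m+1)u)^{-2}\right\},\quad |u|\le1 .
\end{equation}
The kernel $K$ in the next proof is one of the fast decreasing polynomials whose theory is due to Ivanov and Totik \cite{it}.

\begin{lemma}\label{steps}
Let $0<\gamma<1$, $B\ge1$, $N\in\N$ and $\tau_i:=(N+i)/(3N)$. For $1\le i\le N$, there is a polynomial $S_i$ of degree $\le cN$ which increases from $0$ to $1$ on $[0,1]$ and satisfies
\begin{equation}\label{s1}
|S_i(t)-\chi_{[\tau_i,1]}(t)|\le c\exp\left(-(N|t-\tau_i|)^\gamma\right),\quad 0\le t\le1,
\end{equation}
and
\begin{equation}\label{s2}
\max\{S_i(t),\,1-S_i(1-t)\}\le t^{BN},\quad 0\le t\le1/4 .
\end{equation}
Here $c=c(\gamma,B)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(\gamma,1)$, and let $K:=\prod_{j\ge1}\kappa_{m_j}$, where $m_j:=\lfloor Nj^{-1/\sigma}\rfloor$. The degree of $K$ is at most $c(\sigma)N$. By \eqref{kappa}, each factor with $j\le(N|u|/e)^\sigma$ is at most $e^{-2}$ at the point $u$. Hence
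\begin{equation}\label{kdec}
K(u)\le\exp\left(2-2(N|u|/e)^\sigma\right),\quad|u|\le1 .
\end{equation}

For $L\in\N$, consider the polynomial
\[
G_i(t):=\left(\frac t{\tau_i}\right)^{L(N+i)}\left(\frac{1-t}{1-\tau_i}\right)^{L(2N-i)}=e^{-3LN\,H(\tau_i,t)},
\]
where $H(\tau,t):=\tau\ln\frac\tau t+(1-\tau)\ln\frac{1-\tau}{1-t}$. The function $H$ is positive for $t\ne\tau$, and $H(\tau,t)/\ln(1/t)\to\tau$ as $t\to0$, uniformly in $\tau\in[1/3,2/3]$. So there is an absolute $c_0>0$ such that $G_i(t)$ and $G_i(1-t)$ do not exceed $t^{c_0LN}$ for $t\le1/4$.

The polynomial $K_i(t):=K(t-\tau_i)G_i(t)$ takes values in $[0,1]$ on $[0,1]$, and $K_i(\tau_i)=1$. By Bernstein's inequality, $\int_0^1K_i\ge c(\sigma)/(LN)$. Put $S_i(t):=\int_0^tK_i/\int_0^1K_i$. The left-hand side of \eqref{s2} is at most $c(\sigma)LN\,t^{c_0LN}$, so \eqref{s2} holds for all $N$ once $L=L(\sigma,B)$ is large. Estimate \eqref{s1} follows by integrating \eqref{kdec}.
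\end{proof}

\begin{lemma}\label{graded}
Let $k\in\N$, $A,B\ge1$, $0<\beta<1$ and $f\in\C[a,b]$, where $[a,b]\subset[0,1]$. Suppose that $a=x_0<\dots<x_N=b$, $N\ge2$, and that $h_i:=x_i-x_{i-1}$ satisfy
\begin{equation}\label{grad}
h_i\le h_j\exp(A|i-j|^\beta),\quad 1\le i,j\le N .
\end{equation}
Then there are polynomials $P$ and $Q$ of degree $\le cN$ such that $P$ increases from $a$ to $b$ on $[0,1]$,
\[
\|f\circ P-Q\|\le c\max_{1\le i<N}E_k(f,[x_{i-1},x_{i+1}]),
\]
and $\max\{P(t)-a,\,b-P(1-t)\}\le t^{BN}$ for $0\le t\le1/4$. Here $c=c(k,A,B,\beta)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the maximum of the local errors in the statement, and let $I_i:=[x_{i-1},x_i]$. For $1\le i<N$, let $p_i\in\Poly_{k-1}$ be a best approximant to $f$ on $[x_{i-1},x_{i+1}]$, and put $p_0:=p_1$ and $p_N:=p_{N-1}$. Then $d_i:=p_i-p_{i-1}$ satisfies $\norm{d_i}{I_i}\le2\eta$. Take $S_i$ from Lemma~\ref{steps} with some $\gamma\in(\beta,1)$, and define
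\[
P:=a+\sum_{i=1}^Nh_iS_i \andd Q:=p_0\circ P+\sum_{i=1}^N(d_i\circ P)\,S_i .
\]
In view of \eqref{s2}, only the error estimate requires proof.

Fix $t$, and let $j$ be the number of indices $i\in\{1,\dots,N\}$ with $\tau_i\le t$. Since $3N|t-\tau_i|\ge|i-j|-1$, we have
\begin{equation}\label{sij}
|S_i(t)-\chi_{\{i\le j\}}|\le c\exp(-|i-j|^\gamma/3).
\end{equation}
We first locate $x:=P(t)$. Choose a constant $r_0\in\N$ so that the right-hand side of \eqref{sij} is at most $1/2$ when $|i-j|\ge r_0$. If $r>r_0$ and $j+r\le N$, then
\begin{align*}
x-x_{j+r}&=\sum_{i>j+r}h_iS_i(t)-\sum_{i\le j+r}h_i(1-S_i(t))\\
&\le h_{j+r_0}\Big(c\sum_{\nu\ge r}e^{A\nu^\beta-\nu^\gamma/3}-\frac12\Big),
\end{align*}
which is negative if $r$ is a sufficiently large constant. In the same way, $x>x_{j-r}$ if $j\ge r$. Thus $x\in I_l$ for some $l$ with $|l-j|\le r$, and \eqref{sij} remains true with $l$ in place of $j$ and a larger $c$.

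By \eqref{cheb} and \eqref{grad},
\[
|d_i(x)|\le c\eta\left((|i-l|+1)e^{A|i-l|^\beta}\right)^{k-1}.
\]
Since $\gamma>\beta$, it follows that
\[
|Q(t)-f(x)|\le|p_l(x)-f(x)|+\sum_{i=1}^N|d_i(x)|\,|S_i(t)-\chi_{\{i\le l\}}|\le c\eta .\qedhere
\]
\end{proof}

For $n,\nu\in\N$, let $\J_\nu=\J_\nu(n)$ be the family of all intervals $[i2^{-\nu},(i+2)2^{-\nu}]$, $i\in\mathbb Z$, which are contained in $[0,n]$. Counting the dyadic intervals with a large local error is a device from adaptive spline approximation, going back to Birman and Solomyak \cite{bs}.

\begin{theorem}\label{count}
Let $k,n\in\N$, $A,B\ge1$, $1/2\le\beta<1$, $\eta>0$ and $f\in\C[a,b]$, where $[a,b]\subset[0,1]$. Let $\psi$ map $[0,n]$ onto $[a,b]$ and have a positive derivative such that
\begin{equation}\label{psi}
|\ln\psi'(u)-\ln\psi'(v)|\le A|u-v|^\beta .
\end{equation}
Call $J\in\J_\nu$ {\em bad} if $E_k(f,\psi(J))>\eta$, let $b_\nu$ be the number of bad intervals in $\J_\nu$, and suppose that
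\[
N_0:=n+\sum_{\nu=1}^\infty\nu^2b_\nu<\infty .
\]
Then there are polynomials $P$ and $Q$ of degree $\le cN_0$ such that $P$ increases from $a$ to $b$ on $[0,1]$, $\|f\circ P-Q\|\le c\eta$, and
\begin{equation}\label{flat}
\max\{P(t)-a,\,b-P(1-t)\}\le t^{Bn},\quad 0\le t\le1/4 .
\end{equation}
Here $c=c(k,A,B,\beta)$.
\end{theorem}

\begin{proof}
For a bad $J\in\J_\nu$, let
\[
w_J(u):=\max\left\{1,\ \frac{\nu}{2^{-\nu}+\mathrm{dist}(u,J)}\right\},
\]
and let $w$ be the maximum of $1$ and these finitely many functions. We have $0\le\ln w_J\le2\nu$, $|(\ln w_J)'|\le w_J/\nu$ a.e., and $\int_\R(w_J-1)\le c\nu^2$. Therefore $W:=\int_0^nw$ lies between $n$ and $cN_0$. Also, if $\rho:=|\int_u^vw|$, then
\begin{equation}\label{lnw}
|\ln w(u)-\ln w(v)|\le\sup_{\nu}\min\{2\nu,\rho/\nu\}\le\sqrt{2\rho}.
\end{equation}

Let $N:=\lceil4W\rceil$. Choose $0=u_0<\dots<u_N=n$ so that $\int_{u_{i-1}}^{u_i}w=W/N\le1/4$, and put $x_i:=\psi(u_i)$. By the mean value theorem,
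\[
h_i=\frac WN\,\frac{\psi'(\xi_i)}{w(\xi_i)}\quad\mbox{for some }\xi_i\in[u_{i-1},u_i].
\]
For $i\ne j$ we have $|\xi_i-\xi_j|\le|\int_{\xi_i}^{\xi_j}w|\le|i-j|/2$. So \eqref{psi} and \eqref{lnw} give \eqref{grad}, with $A+1$ in place of $A$.

The length of $[u_{i-1},u_{i+1}]$ belongs to $(2^{-\nu-1},2^{-\nu}]$ for some $\nu\in\N$, and then this interval is contained in some $J\in\J_\nu$. If $J$ were bad, we would have $w\ge2^\nu$ on $J$, and hence $\int_{u_{i-1}}^{u_{i+1}}w>1/2$, which is false. Thus $E_k(f,[x_{i-1},x_{i+1}])\le\eta$, and Lemma~\ref{graded} applies.
\end{proof}

\section{Upper estimates for $k\ge2$}

The goal of this section is the following estimate, in which no regularity of the modulus is assumed.

\begin{theorem}\label{thk}
Let $k\ge2$. There is $c_0=c_0(k)\in\N$ such that, for $f\in\M^k$ and $n\in\N$,
\[
\e_{c_0n}(f)\le c\,\omega(f,n^{-n})+c\,n^{-k}\max_{1\le y\le n}y^{k-1/4}\omega(f,e^{-y}).
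\]
\end{theorem}

If $f\in\M^k$, $k\ge2$, then $f^{(k-2)}$ is convex on $(0,1)$, so that $\mu:=df_+^{(k-1)}$ is a nonnegative measure on $(0,1)$. The sign of the $k$th differences turns a bound on $f$ into an integral bound of order $k$. Kopotun \cite{kopotun} uses this technique to estimate weighted $L_1$ moduli of $k$-monotone functions. We need the following simple form of it, in which $\phi(x):=x(1-x)$.

\begin{lemma}\label{kmon}
Let $k\ge2$, $f\in\M^k$ and $0<\delta\le1$. Then
\begin{enumerate}[\rm(a)]
\item $\int_{\{\min\{x,1-x\}\le\delta\}}\phi^{k-1}\,d\mu\le c\,\omega(f,\delta)$;
\item $E_k(f,I)\le|I|^{k-1}\mu(I)$ for every closed interval $I\subset(0,1)$;
\item $|f'|\le c\,\omega(f,1)/\phi$ a.e.\ on $(0,1)$;
\item the variation of $f$ on an interval of length $\delta$ is at most $k\,\omega(f,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_k$ be the B-spline with knots $0,1,\dots,k$ and integral $1$. It is continuous, symmetric about $k/2$, positive on $(0,k)$, and equal to $u^{k-1}/(k-1)!$ on $[0,1]$. If $[\xi,\xi+k\delta]\subset(0,1)$, then the forward difference satisfies
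\[
\delta^{k-1}\int N_k\left(\frac{x-\xi}\delta\right)d\mu(x)=\Delta_\delta^kf(\xi)\le2^k\omega(f,\delta).
\]
By Fatou's lemma, the resulting inequality extends to $[\xi,\xi+k\delta]\subset[0,1]$. The choices $\xi=0$ and $\xi=1-k\delta$ give (a) for $\delta\le1/k$. Since $N_k(kx)\sim\phi^{k-1}(x)$, the choice $\delta=1/k$ bounds the integral over all of $(0,1)$, which gives (a) for larger $\delta$.

By Taylor's formula, on $I=[u,v]$ we have $f=p+g$, where $p\in\Poly_{k-1}$ and
\[
g(x)=\frac1{(k-1)!}\int_{(u,x]}(x-y)^{k-1}d\mu(y).
\]
This proves (b), and shows that $|g'|\le|I|^{k-2}\mu(I)$. Now let $I$ have center $x$ and length $\phi(x)$. Then $|I|^{k-1}\mu(I)\le c\,\omega(f,1)$ by (a). So the oscillation of $p$ on $I$ is at most $c\,\omega(f,1)$, and (c) follows from \eqref{markov}.

Finally, $f_+^{(k-1)}$ changes sign at most once, and each integration adds at most one sign change. Hence $f$ has at most $k$ intervals of monotonicity, which gives (d).
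\end{proof}

Condition \eqref{grad} does not allow intervals shorter than $\exp(-cN^\beta)$. The next lemma will be used near the endpoints, where we have to reach the scale $n^{-n}$.

\begin{lemma}\label{deep}
There are absolute constants $\lambda\in(0,1/e)$ and $n_0$ with the following property. Let $n\ge n_0$, $1\le r\le n^{0.3}$, and let $0=y_0<y_1<\dots<y_{r+1}=1$ satisfy
\[
y_1\ge n^{-n} \andd y_l-y_{l-1}\ge e^{-\sqrt n}\,y_l,\quad 1\le l\le r+1 .
\]
Then there is a polynomial $R$ of degree $\le cn$, increasing from $0$ to $1$ on $[0,1]$, such that the points $t_l:=R^{-1}(y_l)$ satisfy $t_l-t_{l-1}\ge1/n$, and
\begin{equation}\label{rr}
R(t)\ge(\lambda t)^{40n} \andd 1-R(1-t)\le(\lambda t)^{80n},\quad 0\le t\le3/4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=20n$ and $m:=2\lfloor n^{0.7}/2\rfloor$. Choose an integer $L\ge4$ so large that $\lambda:=1/(32L)$ satisfies $(3/4)^{L-4}\le\lambda^6$. Take $R$ from Lemma~\ref{values} with $W(t):=t^M(1-t)^{LM}$. Multiplying $q$ by a constant, we may assume that $\|q\|=1$.

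Since $q^m\in\Pn$, inequalities \eqref{markov} and \eqref{cheb} give, for any interval $I\subset[0,1]$,
\[
\int_Iq^m\ge\frac{|I|}{4n^2}\norm{q^m}{I}\ge\left(\frac{|I|}{16}\right)^{n+1}.
\]
For $0<t\le1$ we use this with $I=[t/(2L),t/L]$, where $W\ge(t/(8L))^M$. We obtain $\int_0^tWq^m\ge(\lambda t)^{2M}$. As $\int_0^1Wq^m\le1$, it follows that
\[
R(t)\ge(\lambda t)^{2M} \andd R'\le\lambda^{-2M}W .
\]
In particular, $1-R(1-t)\le\lambda^{-2M}t^{LM}\le(\lambda t)^{4M}$ for $t\le3/4$, and \eqref{rr} is proved.

From $n^{-n}\le R(t_1)\le\lambda^{-2M}t_1^M$ we get $t_1\ge\lambda^2n^{-0.05}$. From $1-R(1/4)<e^{-\sqrt n}\le1-y_r$ we get $t_r<1/4$. So the first and the last gap are longer than $1/n$ if $n$ is large.

Suppose that $t_l-t_{l-1}<1/n$ for some $2\le l\le r$, and let $I:=[t_l-4r^2/n,\,t_l]$. Then $|I|\le4n^{-0.4}$, and for large $n$,
\[
[t_{l-1},t_l]\subset I\subset[t_1/2,1/4].
\]
Since $q\in\Poly_r$ and $q(t_l)=0$, \eqref{markov} shows that $|q|\le\norm qI/2$ on $[t_{l-1},t_l]$. Also, $|(\ln W)'|\le cn^{1.05}$ on $I$, so the oscillation of $\ln W$ on $I$ is at most $cn^{0.65}$. Finally, $\norm{R'}{I}\le cn^3y_l$ by \eqref{markov}. Therefore
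\[
y_l-y_{l-1}\le n^{-1}2^{-m}e^{cn^{0.65}}\norm{R'}{I}\le cn^22^{-m}e^{cn^{0.65}}y_l .
\]
For large $n$ the right-hand side is less than $e^{-\sqrt n}y_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thk}]
We may assume that $\omega(f,1)=1$. Put
\[
\eta:=\omega(f,n^{-n})+n^{-k}\max_{1\le y\le n}y^{k-1/4}\omega(f,e^{-y}).
\]
Then $\eta\ge n^{-k}/3$, so we may also assume that $n$ is large. Let
\[
\sigma:=1/(40k),\qquad Y:=n^{1-\sigma},\qquad a:=1/(1+e^Y),
\]
and note that $e^{-n}\le a\le e^{-Y}$. We parametrize $[0,a]$, $[a,1-a]$ and $[1-a,1]$ by separate polynomials $P_0$, $P_1$ and $P_2$, and then add them.

\medskip
{\em Step 1: the middle interval.} For $|y|\le Y$, let
\[
x(y):=\frac1{1+e^{-y}} \andd u(y):=c_*n\int_{-Y}^y(1+|v|)^{-1-\sigma}dv ,
\]
where $c_*\sim1$ is chosen so that $u(Y)=n$. Define $\psi:[0,n]\to[a,1-a]$ by $\psi(u(y)):=x(y)$. Then
\begin{equation}\label{psip}
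\psi'(u)=\phi(x)(1+|y|)^{1+\sigma}/(c_*n).
\end{equation}
As a function of $y$, $\ln\psi'$ has Lipschitz constant at most $3$, and $dy/du\le cY^{1+\sigma}/n=cn^{-\sigma^2}$. Since $|u-v|\le n$, condition \eqref{psi} holds with $\beta=1-\sigma^2$ and $A=A(k)$.

In particular, the values of $\psi'$ on any $J\in\J_\nu$ are comparable. Since $(1+\sigma)(k-1)\le k-1/2$, Lemma~\ref{kmon}(b) and \eqref{psip} give
\[
E_k(f,\psi(J))\le c(2^\nu n)^{1-k}\int_{\psi(J)}\phi^{k-1}(1+|y|)^{k-1/2}\,d\mu .
\]
We estimate this integral over all of $[a,1-a]$, using Lemma~\ref{kmon}(a) and the inequality $\min\{x,1-x\}\le e^{-|y|}$. The part where $|y|\le1$ is at most $c\le cn^k\eta$. For $1\le2^j\le Y$, the part where $2^j\le|y|\le2^{j+1}$ is at most
\[
c\,2^{j(k-1/2)}\omega(f,e^{-2^j})\le c\,2^{-j/4}n^k\eta .
\]
So the whole integral is at most $cn^k\eta$. No point lies in more than three intervals of $\J_\nu$, and hence $b_\nu\le c\,2^{-\nu}n$.

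Choose $B$ so that $t^B\le(\lambda t)^{80}$ for $t\le1/4$. Theorem~\ref{count} gives $P_1$ and $Q_1$ of degree $\le cn$ such that $P_1$ increases from $a$ to $1-a$, $\|f\circ P_1-Q_1\|\le c\eta$, and
\begin{equation}\label{p1}
\max\{P_1(t)-a,\ 1-a-P_1(1-t)\}\le(\lambda t)^{80n},\quad 0\le t\le1/4 .
\end{equation}

\medskip
{\em Step 2: the end intervals.} Let $y_1:=n^{-n}$, so that the oscillation of $f$ on $[0,ay_1]$ is at most $\eta$. By Lemma~\ref{kmon}(d), the variation $V$ of $f$ on $[ay_1,a]$ satisfies
\[
V\le k\,\omega(f,e^{-Y})\le k\,n^kY^{1/4-k}\eta\le k\,n^{0.275}\eta .
\]
Let $r:=\max\{1,\lfloor V/\eta\rfloor\}\le n^{0.3}$, and let $ay_1<\dots<ay_{r+1}=a$ divide this variation into equal parts. Each part is at most $2\eta$.

If $r\ge2$, each part is also at least $\eta$, and Lemma~\ref{kmon}(c) gives $\ln(y_l/y_{l-1})\ge cn^{-k}$. Hence the points $y_l$ satisfy the assumptions of Lemma~\ref{deep}. This is obviously so if $r=1$ as well. With $R$ from that lemma, put $P_0:=aR$. Then $\omega(f\circ P_0,1/n)\le4\eta$, and Jackson's theorem gives $Q_0\in\Pn$ with $\|f\circ P_0-Q_0\|\le c\eta$.

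The same construction at the other endpoint gives a polynomial $\widetilde R$ satisfying \eqref{rr}, and $Q_2\in\Pn$, such that $\|f\circ P_2-Q_2\|\le c\eta$ for $P_2(t):=1-a\widetilde R(1-t)$.

\medskip
{\em Step 3: the sum.} The polynomial
\[
P:=P_0+(P_1-a)+(P_2-(1-a))
\]
increases from $0$ to $1$. We claim that
\begin{equation}\label{glue}
\left\|f\circ P-f\circ P_0-f\circ P_1-f\circ P_2+f(a)+f(1-a)\right\|\le ce^{-n}.
\end{equation}

Let $0<t\le1/4$. By \eqref{rr} and \eqref{p1}, the nonnegative numbers $P_1(t)-a$ and $P_2(t)-(1-a)$ do not exceed
\[
(\lambda t)^{80n}\le e^{-n}a(\lambda t)^{40n}\le e^{-n}P_0(t)\le e^{-n}a .
\]
By Lemma~\ref{kmon}(c), each of the differences $f(P(t))-f(P_0(t))$, $f(P_1(t))-f(a)$ and $f(P_2(t))-f(1-a)$ is then $O(e^{-n})$. The case $t\ge3/4$ is symmetric.

Let $1/4\le t\le3/4$. By \eqref{rr}, $a-P_0(t)$ and $P_2(t)-(1-a)$ lie in $[0,ae^{-n}]$, and so $|P(t)-P_1(t)|\le ae^{-n}$. Since $|f'|\le c/a$ on $[a/2,1-a/2]$, the differences $f(P(t))-f(P_1(t))$, $f(P_0(t))-f(a)$ and $f(P_2(t))-f(1-a)$ are $O(e^{-n})$.

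This proves \eqref{glue}. Thus $Q:=Q_0+Q_1+Q_2-f(a)-f(1-a)$ satisfies $\|f\circ P-Q\|\le c\eta$.
\end{proof}

\section{Lower estimates}

We use three examples: an oscillating function, a function concentrated at an endpoint, and a staircase.

\begin{lemma}\label{lowcos}
Let $k,n\in\N$, $N:=kn+1$, $\eta>0$ and $p\in\Poly_k$. Then $f(x):=p(x)+\eta\cos\pi Nx$ satisfies $\e_n(f)\ge\eta$. Consequently, $\E_n(\M^k\cap H^\omega)\ge cn^{-k}$.
\end{lemma}

\begin{proof}
If $\|f\circ P-Q\|<\eta$, then $Q-p\circ P\in\Poly_{kn}$ has alternating signs at the $kn+2$ points $P^{-1}(j/N)$, $0\le j\le N$, which is impossible. If $p(x)=x^k/k!$ and $\eta=(\pi N)^{-k}$, then $f\in\M^k$ and $|f'|\le2$, so that $f/4\in H^\omega$ by \eqref{om}.
\end{proof}

\begin{lemma}\label{lowend}
Let $n\in\N$ and $h:=(32n^2)^{-n}$. If $f\in\C[0,1]$ vanishes on $[h,1]$ and $|f(0)|=\|f\|$, then $\e_n(f)\ge\|f\|/4$. Consequently, $\E_n(\M^k\cap H^\omega)\ge c\,\omega(h)$ for $k\ge2$.
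\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $\tau:=1/(8n^2)$. For $P\in\Pup$, \eqref{cheb} gives $P(\tau)\ge(\tau/4)^n=h$. If $\|f\circ P-Q\|\le1/4$, then $\|Q\|\le5/4$ and $|Q(\tau)-Q(0)|\ge1/2$. But \eqref{markov} gives $|Q(\tau)-Q(0)|\le5/16$.

For the last statement, take $f(x):=(-1)^k(2k)^{-1}\omega(h)(1-x/h)_+^{k-1}$. This function is $k$-monotone, and it belongs to $H^\omega$ by \eqref{om}.
\end{proof}

\begin{lemma}\label{stair}
Let $m\ge2$ be an integer and $0<h\le1/(4m)$. Let $f$ be the continuous function with $f(0)=0$ which grows linearly by $1/m$ on each $[i/m,i/m+h]$, $0\le i<m$, and is constant on the remaining intervals. If $\e_n(f)<1/(8m)$, then, with an absolute constant $c_1$,
\begin{equation}\label{st}
\ln\frac1{mh}\le c_1\left(1+\frac nm\right)\ln\left(2+\frac nm\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $P\in\Pup$ and $Q\in\Pn$ satisfy $\|f\circ P-Q\|<1/(8m)$. Denote
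\[
J_i:=P^{-1}([i/m,\,i/m+h]),\qquad Z_i:=P^{-1}([i/m+h,\,(i+1)/m]),
\]
and $I_i:=Z_{i-1}\cup J_i\cup Z_i$, $1\le i<m$. No point lies in more than two of the intervals $I_i$.

Since $|f(x)-x|\le1/m$, we have $\|Q-P\|\le2/m$, while $Q-P$ grows by at least $1/(2m)$ across each $J_i$. By Bernstein's inequality, the length of $J_i$ in the variable $\theta$ is at least $1/(4n)$. The $\theta$-lengths of the $I_i$ add up to at most $2\pi$, so they do not exceed $8\pi/m$ for $i$ in a set $G$ of cardinality at least $m/4$. As $dt/d\theta=\frac12\sin\theta$ is concave, $|I_i|/|J_i|$ is at most a constant times the square of the ratio of the $\theta$-lengths. Therefore
\begin{equation}\label{ratio}
|I_i|/|J_i|\le\Lambda:=c(2+n/m)^2,\quad i\in G .
\end{equation}

Choose $\xi_i\in Z_i$ with $P'(\xi_i)\ge1/(2m|Z_i|)$. Write the midpoint of $J_i$ as $\alpha_i\xi_{i-1}+(1-\alpha_i)\xi_i$, $0\le\alpha_i\le1$, and define
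\[
L_i(g):=\alpha_ig(\xi_{i-1})+(1-\alpha_i)g(\xi_i)-\frac1{|J_i|}\int_{J_i}g .
\]
The functional $L_i$ annihilates linear functions, and $L_i(g)\le0$ if $g$ is concave on $I_i$. More generally, $L_i(g)\le D|I_i|^2$ if $g''\le D$ on $I_i$, $D\ge0$. By Jensen's inequality,
\begin{equation}\label{llow}
L_i(\ln P')\ge\ln\frac1{2m|I_i|}-\ln\frac h{|J_i|}\ge\ln\frac1{2mh\Lambda},\quad i\in G .
\end{equation}

On the other hand, $\ln P'$ is a constant plus a sum of fewer than $n$ functions $g(t)=\ln|t-\zeta|$, where $\zeta$ is a complex zero of $P'$. Fix one of them, and let $u:=\mathrm{Re}\,\zeta$ and $v:=|\mathrm{Im}\,\zeta|$. We distinguish three kinds of intervals $I_i$, $i\in G$.

If $I_i$ does not meet $[u-v,u+v]$, then $g$ is concave on $I_i$, and $L_i(g)\le0$.

On $(u-v,u+v)$ we have $g''\le v^{-2}$. So the intervals lying there contribute at most $v^{-2}\sum|I_i|^2\le8$ in total.

At most four intervals contain $u-v$ or $u+v$. For such an $I_i$, put $\Delta:=\max_{t\in J_i}|t-\zeta|\ge|J_i|/2$. Then $g\le\ln(\Delta+|I_i|)\le\ln(3\Delta\Lambda)$ on $I_i$, and the mean of $g$ over $J_i$ is at least $\ln\Delta-c$. Hence $L_i(g)\le\ln\Lambda+c$.

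Summing over all zeros, we get $\sum_{i\in G}L_i(\ln P')\le cn\ln(2+n/m)$. Together with \eqref{llow}, this gives \eqref{st}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

{\em The case $k=1$.} Denote the right-hand side of \eqref{main1} by $\Phi$. Given $1\le z\le n$, choose an even integer $z'\in[z+1,z+3]$ and let $m:=\lfloor n/(4z')\rfloor$. If $m\ge2$, then $1/m\le cz/n$ and $(z')^{-z'}/m\le8z^{-z}/n$. So, by Theorem~\ref{thbv}, every $f\in H^\omega$ of variation at most $1$ satisfies
\[
\e_n(f)\le c\left(z/n+\omega(z^{-z}/n)\right).
\]
If $m<2$, then $z/n\ge c$ and this estimate is trivial. This proves the upper estimate.

For the lower estimate, let $L:=\max\{2,4c_1\}$ and $z_0:=4L$. If $n\le z_0$ or $\omega(z_0^{-z_0}/n)\le z_0/n$, then $\Phi\le2z_0/n$, and Lemma~\ref{lowcos} suffices. Otherwise, by continuity, there is $z\in(z_0,n]$ such that $h:=z^{-z}/n$ satisfies $\omega(h)=z/n$. Then $\Phi\le2z/n$.

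Let $m:=\lceil Ln/z\rceil$, so that $m\ge2$ and $mh\le z^{-z}$, and let $f$ be the staircase from Lemma~\ref{stair}. Since $1/m\le\omega(h)$, \eqref{om} gives
\[
\omega(f,t)\le t+m^{-1}\min\{1,t/h\}\le4\omega(t),\quad 0\le t\le1 .
\]
The left-hand side of \eqref{st} is at least $z\ln z$, and the right-hand side is at most $(2c_1/L)z\ln z<z\ln z$. Hence $\e_n(f)\ge1/(8m)\ge c\Phi$, while $f/4\in\M^1\cap H^\omega$.

\medskip
{\em The case $k\ge2$.} Let $\Omega(y):=\omega(e^{-y})$. By assumption, $\Omega(2y)/\Omega(y)\to2^{-\gamma}$ as $y\to\infty$, for some $0\le\gamma\le\infty$. Since $\Omega$ is monotone, $\ln\Omega(y)/\ln y\to-\gamma$.

If $\gamma>k$, then $\Omega(y)=O(y^{-k})$, and \eqref{main2} follows at once from Theorem~\ref{thk} and Lemma~\ref{lowcos}.

If $\gamma\le k$, then $\omega(n^{-n})=\Omega(n\ln n)=n^{-\gamma+o(1)}$, and so
\[
n^{-k}\max_{1\le y\le n}y^{k-1/4}\Omega(y)\le cn^{-k}+cn^{-\gamma-1/8}\le cn^{-k}+c\,\omega(n^{-n}).
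\]
Also, $\Omega(2y)\sim\Omega(y)$. Hence $\omega((32n^2)^{-n})\sim\omega(n^{-n})$, and the right-hand side of \eqref{main2} changes by a bounded factor when $n$ is replaced by $c_0n$. The upper estimate now follows from Theorem~\ref{thk}, and the lower one from Lemmas~\ref{lowcos} and \ref{lowend}. \qed

\section{Proof of Theorem~\ref{compare}}

In this section the constants may depend on $f$. We fix $0<r<s$ and assume that $n$ is large.

\medskip
(iii) $\Rightarrow$ (i). Let $f$ be within $\eta:=cn^{-r}$ of a piecewise polynomial of degree $<k$ with $n$ pieces. Apply Theorem~\ref{count} with $\psi(u)=u/n$. If $J$ is bad, then $\psi(J)$ has a knot in its interior, and so $b_\nu\le2n$. Since $f\in\mathrm{Lip}\,\al␣pha$, we have $b_\nu=0$ for $\nu\ge c\ln n$. Thus $\e_N(f)\le cn^{-r}$ with $N\le cn\ln^3n$. As $r<s$ is arbitrary, (i) follows.

\medskip
(iii) $\Rightarrow$ (ii). This is the standard application of Newman's inequality \cite{newman}. For $\nu\ge5$, that inequality provides $q\in\Poly_\nu$, positive on $[0,\infty)$, such that $|q(-x)/q(x)|\le e^{-\sqrt\nu}$ on $[e^{-\sqrt\nu},1]$. Hence, for small $\delta>0$, there is a rational function
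\[
\rho(x)=q^2(x)/(q^2(x)+q^2(-x))
\]
of degree $\le c\ln^2(1/\delta)$ such that $0\le\rho\le1$ and $|\rho-\chi_{[0,1]}|\le\delta$ for $\delta\le|x|\le1$.

Start with the same piecewise polynomial, and let $h:=1/\lceil n^{r/\alpha}\rceil$. On every cell of the grid $h\mathbb Z$ which contains a knot, replace it by a value of $f$. We get at most $cn$ pieces $p_i$, with knots $x_i\in h\mathbb Z$ and error at most $c\eta$. By \eqref{markov} and \eqref{cheb}, $\|p_i\|+\|p_i'\|\le ch^{-k}$. Let $\delta:=\eta h^k/n$. Then $|p_i-p_{i-1}|\le c\eta$ on $[x_i-\delta,x_i+\delta]$, and these intervals are disjoint. Therefore
\[
\Big\|f-p_0-\sum_i(p_i-p_{i-1})\,\rho(\cdot-x_i)\Big\|\le c\eta .
\]
The degree of this rational function is at most $cn\ln^2n$, and (ii) follows.

\medskip
(i) or (ii) $\Rightarrow$ (iii). Fix $r<r'<s$ and $k\ge2$. Let $\|f-g\|\le\eta:=cn^{-r'}$, where either $g=Q\circ P^{-1}$ with $P\in\Pup$ and $Q\in\Pn$, or $g$ is rational of degree $\le n$. In the first case,
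\[
g^{(k)}\circ P=H_k/(P')^{2k-1},\qquad H_1:=Q',\quad H_{j+1}:=H_j'P'-(2j-1)H_jP'',
\]
so that $H_k\in\Poly_{kn}$. In the second case, $g^{(k)}$ is rational of degree $\le(k+1)n$. In both cases, $[0,1]$ splits into at most $cn$ intervals on each of which $g$ or $-g$ is $k$-monotone.

Consider one of them. On its two end parts of length at most $\eta^{1/\alpha}$, the function $f$ is within $c\eta$ of a constant. The rest splits into at most $c\ln n$ intervals $I$, each no longer than its distance to the ends. By Lemma~\ref{kmon}(a), rescaled, $|I|^{k-1}\int_I|g^{(k)}|\le c$. Divide $I$ into $\lceil\eta^{-1/(k-1)}\rceil$ equal parts. By Lemma~\ref{kmon}(b), $E_k(g,\cdot)\le c\eta$ on each part. Thus
\[
S_N^k(f)\le cn^{-r'}\quad\mbox{with}\quad N\le cn^{1+r'/(k-1)}\ln n .
\]
If $k$ is large, then $N\le cn^{r'/r}$, and (iii) follows. \qed

\section{Other applications}\label{secappl}

{\bf\large 1.}
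Let $k\in\N$, $0<s\le k$ and $0<p<\infty$. Denote by $H^s_{p,k}$ the class of all $f\in\C[0,1]$ whose $k$th modulus of smoothness in $L_p$ satisfies $\omega_k(f,\delta)_p\le\delta^s$, $\delta>0$.

\begin{theorem}\label{thnik}
Let $n\ge k$. If $s>1/p$, then $\E_n(H^s_{p,k})\sim n^{-s}$. If $s\le1/p$, then $\E_n(H^s_{p,k})\ge c>0$.
\end{theorem}

\begin{proof}
We use Whitney's inequality in its summed form (see \cite[Section 7.1]{pp}): for any non-overlapping intervals $I\subset[0,1]$ of length $\delta$,
\[
\sum_I\ \inf_{q\in\Poly_{k-1}}\norm{f-q}{L_p(I)}^p\le c\,\omega_k(f,\delta)_p^p .
\]
Let $s>1/p$ and $f\in H^s_{p,k}$. Divide each $I$ into $2^l$ equal parts, and let $g_l$ be a best $L_p$ approximant to $f$ from $\Poly_{k-1}$ on every part. By the equivalence of quasinorms on $\Poly_{k-1}$,
\[
\sum_I\norm{g_{l+1}-g_l}{I}^p\le c(2^{-l}\delta)^{sp-1}.
\]
Since $g_l\to f$ in $L_p$, we have $E_k(f,I)\le\sum_{l\ge0}\norm{g_{l+1}-g_l}{I}$. Summing a geometric series, we get $\sum_IE_k(f,I)^p\le c\delta^{sp-1}$.

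In Theorem~\ref{count} with $\psi(u)=u/n$ and $\eta=n^{-s}$, we therefore have $b_\nu\le c\,2^{-\nu(sp-1)}n$. This gives the upper estimate for large $n$. For the remaining $n\ge k$, use $\e_n(f)\le E_k(f,[0,1])\le c$. The lower estimate follows from Lemma~\ref{lowcos}, since $cN^{-s}\cos\pi Nx\in H^s_{p,k}$.

If $s\le1/p$, let $f(x):=(1-x/h)_+^k$ with $h$ as in Lemma~\ref{lowend}. Then
\[
\omega_k(f,\delta)_p\le ch^{1/p}\min\{1,\delta/h\}^k\le c\delta^s,
\]
and $\e_n(f)\ge1/4$ by that lemma.
\end{proof}

In particular, let $k\ge2$ and let $f$ be a $(k-1)$-fold integral of a function of variation $V$. Then $\omega_k(f,\delta)_1\le V\delta^k$, and so $\e_n(f)\le cVn^{-k}$, $n\ge k$. This is the analog of Popov's theorem \cite{popov77}.

\bigskip
{\bf\large 2.}
Popov \cite{popov77} also proved Newman's conjecture that $R_n(f)=o(1/n)$ for every Lipschitz function $f$. The same phenomenon occurs here.

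\begin{corollary}
If $f\in\mathrm{Lip}\,1$, then $\e_n(f)=o(n^{-1})$. If $k\ge2$ and $f$ is a $(k-1)$-fold integral of a function of bounded variation, then $\e_n(f)=o(n^{-k})$.
\end{corollary}

\begin{proof}
In the first case, put $k=1$. In both cases $f^{(k-1)}$ is differentiable a.e. So, for almost every $x$, $E_{k+1}(f,I)=o(|I|^k)$ as $I\ni x$ shrinks to $x$.

Fix $\delta>0$, and apply Theorem~\ref{count} with $k+1$ in place of $k$, $\psi(u)=u/n$ and $\eta=\delta n^{-k}$. For fixed $\nu$, let $G_n$ be the union of $\psi(J)$ over all bad $J\in\J_\nu(n)$. Almost every $x$ belongs to only finitely many $G_n$, and hence $2^{-\nu}b_\nu/n\le|G_n|\to0$.

Moreover, $b_\nu\le c(f,\delta)2^{-\nu}n$. For $k\ge2$ this follows from the proof of Theorem~\ref{thnik}, and for $k=1$ we have $b_\nu=0$ when $\nu\ge c(f,\delta)$. By dominated convergence, $\sum\nu^2b_\nu\le n$ for large $n$. Therefore $\limsup n^k\e_n(f)\le c(k)\delta$.
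\end{proof}

\bigskip
{\bf\large 3.}
Let $d\ge2$, let $B^d$ be the closed unit ball in $\R^d$, and $\mathbb S:=\partial B^d$. For a convex body $K\subset B^d$, let $\e_n(K)$ be the infimum of the Hausdorff distance between $\partial K$ and $P(\mathbb S)$ over all polynomial maps $P:\R^d\to\R^d$ of degree $\le n$. Meroni, Miller and Velasco \cite{mmv} obtain the rate $O(1/n)$ by approximating the gauge function of a body by polynomials. With a free parametrization, the exponent doubles.

\begin{theorem}\label{thbody}
We have $\sup_{K\subset B^d}\e_n(K)\sim n^{-2}$, with constants depending only on $d$. The upper estimate is achieved by maps which are one-to-one on $B^d$.
\end{theorem}

\begin{proof}
{\em Upper estimate.} It suffices to find a map of degree $\le cn$ for large $n$. By John's theorem, $K$ is the image of a body between $(2d)^{-1}B^d$ and $\frac12B^d$ under an invertible affine map with Lipschitz constant at most $2d$. So we may assume that $(2d)^{-1}B^d\subset K\subset\frac12B^d$.

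As in Dudley's construction of approximating polytopes \cite{dudley}, we use the nearest point map $\Pi:\R^d\to K$. It is monotone and $1$-Lipschitz, and $\langle x-\Pi v,v-\Pi v\rangle\le0$ for $x\in K$. Consequently,
\begin{equation}\label{proj}
0\le\langle\Pi u-\Pi v,\,u-\Pi u\rangle\le\langle\Pi u-\Pi v,\,(u-\Pi u)-(v-\Pi v)\rangle\le|u-v|^2 .
\end{equation}

Let $\Psi(v)$ be the multiple of $\prod_{j=1}^d\kappa_n^2(v_j/3)$ which is a probability density on $[-3,3]^d$. By \eqref{kappa} and Bernstein's inequality, its marginal densities are at most $cn\min\{1,|nv_j|^{-4}\}$. Hence its second moment is at most $cn^{-2}$, and its mass outside $[-1,1]^d$ is at most $cn^{-3}$. With $D:=[-2,2]^d$, define the polynomial maps
\[
P_0(u):=\int_D\Psi(u-v)\,\Pi v\,dv=\int_{u-D}\Psi(v)\,\Pi(u-v)\,dv
\]
and $P(u):=P_0(u)+n^{-2}u$.

Let $u,u'\in B^d$. The symmetric difference of $u-D$ and $u'-D$ has mass at most $cn^{-3}|u-u'|$. Since $\Pi$ is monotone,
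\[
\langle P(u)-P(u'),u-u'\rangle\ge(n^{-2}-cn^{-3})|u-u'|^2,
\]
and so $P$ is one-to-one on $B^d$.

Let $u\in\mathbb S$. Then $P_0(u)\in K$, because $0\in K$. By \eqref{proj},
\[
\langle\Pi u-P_0(u),u-\Pi u\rangle\le cn^{-2},
\]
where $|u-\Pi u|\ge1/2$. Thus $P_0(u)$ is within $cn^{-2}$ of a supporting hyperplane of $K$, and therefore $\mathrm{dist}(P(u),\partial K)\le cn^{-2}$.

Conversely, on $\mathbb S$ we have $|P(u)-\Pi u|\le c/n$ and $\langle\Pi u,u\rangle\ge|\Pi u|^2\ge(2d)^{-2}$. So $P/|P|$ is homotopic to the identity map of $\mathbb S$, and is onto. Given $x\in\partial K$, we can then find $u\in\mathbb S$ with $P(u)=\tau x$, $\tau>0$. The gauge function of $K$ is $2d$-Lipschitz, and hence $|\tau-1|\le cn^{-2}$.

\medskip
{\em Lower estimate.} Let $0<\delta<1/10$, choose at least $c\delta^{1-d}$ points $z_j\in\mathbb S$ at mutual distances $\ge5\delta$, and let
\[
K:=\left\{x\in B^d\st\langle x,z_j\rangle\le1-\delta^2\mbox{ for all }j\right\}.
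\]
Suppose that $P(\mathbb S)$ is within Hausdorff distance $\delta^2/4$ of $\partial K$, and put $g:=1-|P|^2$. Then $|g|\le3\delta^2$ on $\mathbb S$. For each $j$, choose $u_j\in\mathbb S$ with $|P(u_j)-(1-\delta^2)z_j|\le\delta^2/4$, so that $g(u_j)\ge\delta^2$.

By Bernstein's inequality on great circles, $g>\delta^2/2$ on the spherical cap $D_j$ with center $u_j$ and radius $1/(20n)$. Thus $|P|<1-\delta^2/4$ on $D_j$, and every point of $P(D_j)$ is within $\delta^2/4$ of a flat face of $K$. Hence $P(D_j)$ lies in the union of the disjoint closed balls with centers $z_i$ and radius $2\delta$. Being connected, it lies in the $j$th ball.

So the caps $D_j$ are disjoint, which gives $\delta^{1-d}\le cn^{d-1}$. This is false if $\delta$ is a small multiple of $1/n$, and for such $\delta$ we have $\e_n(K)\ge\delta^2/4$.
\end{proof}

\end{document}
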